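\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\M}{\mathbf{M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spt}{spt}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\,\,}
\begin{document}
\title{On area-minimizing subspace varieties of alternating tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cui, Jiao and Xu proved that the real $2$-vectors of bounded rank form an area-minimizing cone unless they form a hypersurface. We extend this theorem to alternating tensors of every degree. The variety of $p$-vectors of rank at most $k$ in $\wedge^p\R^n$ is area-minimizing modulo $2$, and over the integers when it is orientable, if and only if it is not a Pfaffian hypersurface. We also bound the excess area of every comparison surface from below, with a constant independent of $n,p,k$. In particular the minimizers are unique.
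\end{abstract}

\tableofcontents

\section{Introduction}

A cone is \emph{area-minimizing} if its part in the unit ball has least mass among the rectifiable currents with the same boundary. For an unorientable cone one uses currents modulo $2$ (cf.\ 4.2.26 in \cite{Fe69}). These cones are the local models for singularities of solutions to Plateau's problem. Lawlor's curvature criterion \cite{La91} gives many examples with an isolated singularity. Examples with large stratified singular sets are harder to find, and rank conditions are a natural source of them.

\head{1.1 Matrix varieties and tensor varieties.}
Kerckhove and Lawlor \cite{KL99} proved that the real $n\times q$ matrices of rank at most $k$ form an area-minimizing cone when $n+q-2k\geq4$ (modulo $2$ if $n+q$ is odd). Cui, Jiao and Zhu \cite{CJZ26} settled the case $n+q-2k=3$ with a criterion of Liu \cite{Liu26}. For the \emph{Pfaffian varieties}
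$$
{\bf C}(n,2r)=\{T\in\wedge^2\R^n:\rank T\leq2r\},
$$
Cui, Jiao and Xu \cite{CJX23} proved area-minimization when $n-2r\geq3$. They left the hypersurfaces $n-2r=2$ undecided.

For tensors of higher degree, the closest results concern cones with an isolated singularity. These are the decomposable $p$-vectors, treated by Jiao and Cui \cite{JC22}, and the Segre cones \cite{Cui26}, \cite{CJZ26}.

The \emph{rank} of $T\in\wedge^p\R^n$ is the least dimension of a subspace $E\subset\R^n$ with $T\in\wedge^pE$. We study the \emph{subspace varieties} (cf.\ Chapter 7 in \cite{We03})
$$
\Sigma_k=\Sigma(n,p,k)=\{T\in\wedge^p\R^n:\rank T\leq k\}.
$$
For $p=2$ they are the Pfaffian varieties, and for $k=p$ they are the cones of decomposable $p$-vectors. We always assume that $\{0\}\neq\Sigma_k\neq\wedge^p\R^n$ and that the rank $k$ is attained.

\head{1.2 Statements of main results.}
We decide the question for all $n,p,k$.

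\head{Main Theorem.} {\it The cone $\Sigma(n,p,k)$ is area-minimizing modulo $2$ if and only if it is not a Pfaffian hypersurface, that is, unless $p=2$ and $k=n-2$. When it is minimizing, its part in the unit ball is the only minimizer with that boundary. The same statements hold for integral currents whenever the cone is orientable.}

\medskip
The orientable cones are listed in Proposition 2.2. The positive part of the theorem follows from a quantitative inequality, which strengthens \cite{CJX23} even for $p=2$. By a \emph{chain} we mean a compactly supported rectifiable current of finite mass, with coefficients in $\Z$ or in $\Z/l\Z$. Its mass is denoted by $\M$.

\head{Theorem 1.1.} {\it Suppose that $\Sigma_k$ is not a Pfaffian hypersurface, and let $d=\dim\Sigma_k$. If $C$ and $S$ are $d$-chains with $\spt C\subset\Sigma_k$ and $\partial S=\partial C$, then
\begin{equation}\label{excess}
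\M(S)\geq\M(C)+\frac19\int\frac{\dist(x,\Sigma_k)^2}{\dist(x,\Sigma_{k-1})^2}\,d\|S\|(x),
\end{equation}
where the integrand is zero on $\Sigma_k$.}

\medskip
We use Lawlor's directed slicing method \cite{La98}. In \cite{KL99} and \cite{CJX23}, the slicing sets are disjoint because of the low rank approximation theorem, and they are written in terms of singular values. For $p\geq3$ there is in general no singular value decomposition, so both steps need a substitute. The first is a quadratic estimate for the distance from $\Sigma_k$ to its tangent spaces (Proposition 4.1). The second is the gradient flow of a Gram determinant. For matrices, this flow gives back the hyperbolic slicings of Kerckhove and Lawlor. In general we do not solve it, but we compute its divergence exactly (Lemma 5.3).

\head{1.3 Systems of alternating tensors.}
The method also applies to several tensors with a common kernel. Let
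$$
V=\wedge^{p_1}\R^n\oplus\cdots\oplus\wedge^{p_\ell}\R^n,\qquad p_i\geq1,\qquad p=\max p_i .
$$
Put $V_E=\bigoplus_i\wedge^{p_i}E$, and let $\Sigma_k$ be the union of the spaces $V_E$ with $\dim E=k$. Assume $0<k<n$ and $\Sigma_k\neq\Sigma_{k-1}$. Throughout the paper,
$$
m=n-k,\qquad b=\min(p,m),\qquad q=\sum_i\binom{k-1}{p_i-1},\qquad\delta=n+q-2k .
$$

\head{Theorem 1.2.} {\it If $\delta\geq b+4$, in particular if $q\geq k+4$, then \eqref{excess} holds for $\Sigma_k\subset V$, and $\Sigma_k$ is area-minimizing modulo $2$.}

\head{Remark 1.3.}
Theorem 1.2 covers, for example, pairs of skew-symmetric matrices for all $n>k\geq6$. Unlike the Main Theorem, it is only a sufficient condition. When all $p_i=1$, the number $\delta$ is the one in \cite{KL99}, and our hypothesis reads $\delta\geq5$.

\head{1.4 Organization of the paper.}
Section 2 describes the varieties. Section 3 states the slicing principle. Sections 4 and 5 construct the primary and secondary slicings and estimate their weighting functions. Section 6 proves the minimizing statements, and Section 7 treats the hypersurfaces.

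\section{Subspace varieties}

We work in the space $V$ of Section 1.3, with its standard inner product. For $v\in\R^n$, let $\varepsilon_v$ be exterior multiplication by $v$ and let $\iota_v$ be its adjoint. Both act on each component, and
$$
\iota_v\varepsilon_w+\varepsilon_w\iota_v=\langle v,w\rangle .
$$
For orthonormal vectors $e_a$ we abbreviate $\iota_a=\iota_{e_a}$ and $\varepsilon_a=\varepsilon_{e_a}$. The operators $\varepsilon_a\iota_a$ are commuting orthogonal projections, and $\sum_a|\iota_aT|^2\leq p|T|^2$ for $T\in V$.

The \emph{Gram form} of $T$ is
$$
\Gamma_T(v,w)=\langle\iota_vT,\iota_wT\rangle .
$$
We have $T\in V_E$ if and only if $E^\perp\subset\ker\Gamma_T$. Hence $\Sigma_k=\{\rank\Gamma_T\leq k\}$ is a real algebraic cone.

Put $R=\Sigma_k\setminus\Sigma_{k-1}$. For $T\in R$, let $W=\ker\Gamma_T$ and $E=W^\perp$, and regard $\Gamma_T$ as a positive definite operator on $E$. Choose an orthonormal eigenbasis $e_a$ of $E$, with eigenvalues $\mu_a$, and set
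$$
\mu=\min_a\mu_a,\qquad\tau=\sum_a\mu_a^{-1}.
$$
Greek indices refer to an orthonormal basis of $W$. For $x\in V$ we write $x=x^{(0)}+x^{(1)}+\cdots$, where $x^{(j)}$ has exactly $j$ factors from $W$. Thus $x^{(0)}\in V_E$ and
\begin{equation}\label{number}
\sum_\alpha|\iota_\alpha x|^2=\sum_jj\,|x^{(j)}|^2 .
\end{equation}
For a linear map $\theta:E\to W$, put $Y_\theta=\sum_a\varepsilon_{\theta e_a}\iota_a$.

\head{Proposition 2.1.} {\it The set $R$ is a submanifold of dimension $d=\dim V_E+km$. Its tangent space at $T$ is the orthogonal sum of $V_E$ and $\{Y_\theta T\}$. The second summand has the orthonormal basis
$$
v_{a\alpha}=\mu_a^{-1/2}\varepsilon_\alpha\iota_aT .
$$
Moreover $\dim\Sigma_{k-1}\leq d-\delta-1$.}

\head{Proof.}
The pairs $(E,T)$ with $T\in V_E$ form a vector bundle $\mathcal V$ over the Grassmannian of $k$-planes, and $R$ is the image of a dense open subset of $\mathcal V$. For $x$ near $R$, the eigenvectors of the $k$ largest eigenvalues of $\Gamma_x$ span a plane $E(x)$ that depends smoothly on $x$. Projecting $x$ to $V_{E(x)}$ gives a smooth left inverse, so $R$ is embedded.

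The map $\exp(hY_\theta)$ carries $V_E$ onto $V_{E_h}$, where $E_h$ is the graph of $h\theta$. This gives the tangent space. The vectors $v_{a\alpha}$ are orthonormal by the choice of the $e_a$. Finally, replacing $E$ by a hyperplane of $E$ lowers $\dim V_E$ by $q$. Hence
$$
\dim\Sigma_{k-1}\leq\dim V_E-q+(k-1)(m+1)=d-\delta-1.\qquad\Box
$$

Now let $V=\wedge^p\R^n$. A $2$-vector has even rank, and every $p$-vector on $\R^{p+1}$ is decomposable. So our standing assumptions leave four cases:
\begin{itemize}
\item[(A)] $p=2$, $k=2r$, $m\geq2$;
\item[(B)] $k=p\geq3$, $m\geq2$;
\item[(C)] $p=3$, $k=5$, where $q=6$;
\item[(D)] $p\geq3$, $k\geq\max(p+2,6)$, where $q\geq\binom{k-1}2\geq k+4$.
\end{itemize}

\head{Proposition 2.2.} {\it In cases {\rm(A)--(D)}, and under the hypothesis of Theorem 1.2, the current modulo $2$ carried by $R$ has no boundary. The same holds over $\Z$ if $R$ is oriented. In cases {\rm(A)} and {\rm(B)}, $R$ is orientable. In cases {\rm(C)} and {\rm(D)}, it is orientable if and only if $n+\binom{k-1}{p-1}$ is even.}

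\head{Proof.}
The set $R$ is semialgebraic, so it has locally finite measure. In case (B) we have $\Sigma_{k-1}=\{0\}$, and in all other cases $\delta\geq1$. Thus the boundary is a locally flat $(d-1)$-chain supported in an algebraic set of dimension at most $d-2$. It therefore vanishes (4.1.20 and 4.2.26 in \cite{Fe69}).

Let $w_1\neq0$ be the first Stiefel--Whitney class of the tautological bundle. The Grassmannian has class $nw_1$ and the bundle $\wedge^pE$ has class $qw_1$. So the total space of $\mathcal V$ has class $(n+q)w_1$. In cases (A) and (B), the $k$-vector $T^{\wedge r}$, respectively $T$, orients $E$, so $w_1$ vanishes on $R$. In cases (C) and (D), the complement of $R$ in $\mathcal V$ has codimension at least $q-(k-1)\geq2$. Removing it does not change orientability. $\Box$

\section{Lawlor's directed slicing method}

We describe a slicing by the map that sends each slicing set to its point on the cone. This is the retraction form of the method (cf.\ \cite{La91}, \cite{La98}).

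\head{Definition 3.1.}
A \emph{slicing map} is a smooth map $\psi:\Omega\to R$, defined on an open set $\Omega\supset R$, with two properties. First, $\psi$ is the identity on $R$. Second, $\psi^{-1}(K)\cap K'$ is compact for all compact $K\subset R$ and $K'\subset V$. We write $J=\|\wedge^dD\psi\|$ for its Jacobian. Then $1/J$ is the weighting function of the slicing by the fibers of $\psi$.

\head{Proposition 3.2.} {\it Let $\psi$ be a slicing map. If $C$ and $S$ are $d$-chains with $\spt C\subset\Sigma_k$ and $\partial S=\partial C$, then
$$
\M(C)\leq\int_\Omega J\,d\|S\| .
$$
If also $\spt S\subset\Sigma_k$, then $S=C$.}

\head{Proof.}
Write $S-C=\partial Q$, where $Q$ is the cone over $S-C$. Restrict all three chains to $\Omega$. As a map into the open set $V\setminus\Sigma_{k-1}$, $\psi$ is proper on their supports. So their push-forwards are defined and commute with $\partial$.

The rectifiable $(d+1)$-current $\psi_\#Q$ lies in the $d$-manifold $R$, hence is zero. Therefore $\psi_\#S=\psi_\#C=C$ in $V\setminus\Sigma_{k-1}$. Since $\mathcal H^d(\Sigma_{k-1})=0$, the area formula gives the inequality. If $\spt S\subset\Sigma_k$, then $\psi_\#S=S$ as well. $\Box$

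\section{Primary slicings and associated weighting functions}

The primary slices are the sets $R\cap V_E$. The primary slicing sets are wedges of normal vectors over them. For a normal vector $\nu$ at $T\in R$ we always write
$$
t=|\nu|,\qquad s=t^2/\mu .
$$
Note that $\nu^{(0)}=0$. The next proposition shows that the wedges $bs<1$ do not overlap. It is an estimate of the type in Federer's criterion for positive reach (Theorem 4.18 in \cite{Fe59}).

\head{Proposition 4.1.} {\it Let $\nu$ be normal at $T\in R$. For every $T'\in\Sigma_k$,
\begin{equation}\label{reach}
2\,|\langle\nu,T'-T\rangle|\leq\sqrt{bs}\;|T'-T|^2 .
\end{equation}
If $bs<1$, then $T$ is the unique nearest point of $\Sigma_k$ to $T+\nu$.}

\head{Proof.}
Let $T'\in V_{E'}$ with $\dim E'=k$, and put $W'=E'^\perp$ and $Z=T'-T$. Let $\theta_i$ be the nonzero principal angles between $E$ and $E'$. There are at most $m$ of them. They come with mutually orthogonal unit vectors $u_i\in E$ and $w_i\in W$ such that
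$$
u_i'=\cos\theta_i\,u_i+\sin\theta_i\,w_i\in E',\qquad w_i'=-\sin\theta_i\,u_i+\cos\theta_i\,w_i\in W',
$$
and $W$ is the orthogonal sum of $W\cap W'$ and the span of the $w_i$. Since $\iota_{w_i}T=0$ and $\iota_{w_i'}T'=0$, we have $\iota_{w_i'}Z=\sin\theta_i\,\iota_{u_i}T$. Hence
\begin{equation}\label{angle}
\mu\sin^2\theta_i\leq|\iota_{w_i'}Z|^2 .
\end{equation}

Subtract a tangent vector from $T'$, and put
$$
\zeta=T'-\sum_i\sin\theta_i\cos\theta_i\,\varepsilon_{w_i}\iota_{u_i}T .
$$
We have $\iota_{w_i}T'=\sin\theta_i\,\iota_{u_i'}T'$ and $\cos\theta_i\,\iota_{u_i}T=\iota_{u_i'}T$. Therefore $\iota_{w_i}\zeta=\sin\theta_i\,\iota_{u_i'}Z$. Also $\iota_w\zeta=0$ for $w\in W\cap W'$. By \eqref{number} and \eqref{angle},
$$
|\zeta-\zeta^{(0)}|^2\leq\frac1\mu\sum_i|\iota_{w_i'}Z|^2|\iota_{u_i'}Z|^2\leq\frac1{4\mu}\sum_iz_i^2,
\qquad z_i=|\iota_{u_i'}Z|^2+|\iota_{w_i'}Z|^2 .
$$

The operator $\iota_{u_i'}\iota_{w_i'}=\iota_{u_i}\iota_{w_i}$ kills both $T$ and $T'$. Thus, in an orthonormal basis containing $u_i'$ and $w_i'$, no monomial of $Z$ contains both of them. This gives $z_i\leq|Z|^2$, and so $\sum z_i\leq m|Z|^2$. Counting degrees gives $\sum z_i\leq p|Z|^2$. It follows that $\sum z_i^2\leq b|Z|^4$. Since $\langle\nu,Z\rangle=\langle\nu,\zeta-\zeta^{(0)}\rangle$, this proves \eqref{reach}. Finally,
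$$
|T+\nu-T'|^2=t^2-2\langle\nu,Z\rangle+|Z|^2\geq t^2+(1-\sqrt{bs})|Z|^2.\qquad\Box
$$

Along a normal vector, the primary weighting function changes by the factor $\det(I-A_\nu)$, where $A_\nu$ is the shape operator. We write $\|\cdot\|$ for the operator norm and $|\cdot|_2$ for the Hilbert--Schmidt norm.

\head{Proposition 4.2.} {\it In the splitting of Proposition 2.1, $A_\nu=\begin{pmatrix}0&B^*\\B&D\end{pmatrix}$, where
\begin{equation}\label{blocks}
\langle Bu,v_{a\alpha}\rangle=\frac{\langle\varepsilon_a\iota_\alpha\nu^{(1)},u\rangle}{\sqrt{\mu_a}},\qquad
\langle Dv,v_{a\alpha}\rangle=\frac{\langle\varepsilon_a\iota_\alpha\nu^{(2)},v\rangle}{\sqrt{\mu_a}} .
\end{equation}
We have $\tr A_\nu=0$, so $R$ is minimal. Moreover,
$$
|B|_2^2\leq\tau t^2,\qquad|A_\nu|_2^2\leq2\tau t^2,\qquad\|B\|^2\leq s,\qquad\|A_\nu\|^2\leq2s .
$$}

\head{Proof.}
Let $u\in V_E$ and $Y=Y_\theta$. The curve $\exp(hY)(T+hu)$ in $R$ has velocity $u+YT$ and acceleration $2Yu+Y^2T$ at $h=0$. The operators $\varepsilon_\alpha\iota_a$ commute, so polarization gives \eqref{blocks}. They have square zero, so the diagonal of $D$ vanishes.

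By Bessel's inequality and \eqref{number}, $|B|_2^2\leq\tau|\nu^{(1)}|^2$ and $|D|_2^2\leq2\tau|\nu^{(2)}|^2$. This gives the first two bounds.

For the other two, use a singular value decomposition of $\theta$ to write $Y=\sum\lambda_i\varepsilon_{w_i}\iota_{u_i}$. Then $|YT|^2=\sum\lambda_i^2|\iota_{u_i}T|^2\geq\mu\sum\lambda_i^2$. Hence
$$
|Yu|^2\leq\frac{|YT|^2|u|^2}\mu,\qquad
|Y^2T|^2=2\sum_{i\neq j}\lambda_i^2\lambda_j^2|\iota_{u_i}\iota_{u_j}T|^2\leq\frac{2|YT|^4}\mu .
$$
The first inequality gives $\|B\|^2\leq s$. Since $Yu\perp Y^2T$, together they give $|2Yu+Y^2T|^2\leq2(|u|^2+|YT|^2)^2/\mu$. So $\|A_\nu\|^2\leq2s$. $\Box$

\head{Corollary 4.3.} {\it If $s\leq\frac13$, then
\begin{equation}\label{det1}
-\log\det(I-A_\nu)\leq\Big(\frac43+4s\Big)\tau t^2\leq\frac83\tau t^2 .
\end{equation}
If $b=1$ and $s\leq\frac23$, then
\begin{equation}\label{det2}
-\log\det(I-A_\nu)\leq(1+s)|B|_2^2 .
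\end{equation}}

\head{Proof.}
At $x=\sqrt{2/3}$ we have $\sum_{j\geq0}x^j/(j+4)=0.819\ldots<\frac56$. So for $\lambda^2\leq\frac23$,
$$
-\log(1-\lambda)-\lambda\leq\frac{\lambda^2}2+\frac{|\lambda|^3}3+\frac56\lambda^4\leq\lambda^2\Big(\frac23+\lambda^2\Big).
$$
Summing over the eigenvalues of $A_\nu$ gives \eqref{det1}. If $b=1$, then $\nu^{(2)}=0$, so $\det(I-A_\nu)=\det(I-BB^*)$. Now use $-\log(1-x)\leq x+x^2$ on $[0,\frac23]$. $\Box$

\section{The secondary slicings and composite weighting functions}

The secondary slicing sets bend away from $\Sigma_{k-1}$ along a flow.

\head{Definition 5.1.}
Let $X$ be a smooth $O(n)$-equivariant vector field on $R$ that is tangent to the spaces $V_E$. We call $X$ \emph{admissible with rate $c$} if $c\geq b$, the derivative of $\Gamma_T$ along $X$ is at least $2c\,I_E$, and the derivative of $|T|^2$ along $X$ is constant.

\medskip
The flow $\varphi_h$ of such a field exists for all $h\geq0$, because $\Gamma_T$ increases and $|T|^2$ grows linearly. Let $\Omega$ be the set of points $T+\nu$, with $\nu$ normal at $T\in R$, for which $\varphi_{-t^2/2}(T)$ is defined. Put
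$$
\psi(T+\nu)=\varphi_{-t^2/2}(T).
$$

\head{Proposition 5.2.} {\it If $X$ is admissible with rate $c$, then $cs<1$ on $\Omega$, and $\psi$ is a well-defined slicing map. Its Jacobian at $T+\nu$ is
\begin{equation}\label{jac}
J=\exp\Big(-\int_0^{t^2/2}(\dv_RX)(\varphi_{-h}T)\,dh\Big)\,\frac{\sqrt{1+t^2(|X|^2+|BX|^2)}}{\det(I-A_\nu)} .
\end{equation}}

\head{Proof.}
We have $\Gamma_T\geq\Gamma_{\varphi_{-t^2/2}(T)}+ct^2I_E$, so $bs\leq cs<1$. By Proposition 4.1, the point $T+\nu$ determines $T$ and $\nu$. Letting $T'\to T$ in \eqref{reach} gives $\|A_\nu\|\leq\sqrt{bs}<1$. Hence $(T,\nu)\mapsto T+\nu$ is a diffeomorphism from an open subset of the normal bundle onto the open set $\Omega$. So $\psi$ is smooth.

Suppose that the points $T_i+\nu_i\in\Omega$ are bounded and that their images converge to $z\in R$. Since $T_i\perp\nu_i$, we may assume $\nu_i\to\nu$. Then $T_i\to T=\varphi_{|\nu|^2/2}(z)\in R$, and $T+\nu\in\Omega$. This proves the compactness condition of Definition 3.1.

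For a variation $\dot x$ of $x=T+\nu$, the tangential part is $\dot x^\top=(I-A_\nu)\dot T$, and the derivative of $t^2/2$ is $\langle\nu,\dot x\rangle$. Therefore
$$
D\psi(\dot x)=D\varphi_{-t^2/2}\,(I-A_\nu)^{-1}\big(\dot x^\top-\langle\nu,\dot x\rangle(I-A_\nu)X\big).
$$
The linear map in the last bracket has Jacobian $\sqrt{1+t^2|(I-A_\nu)X|^2}$. Since $X\in V_E$, we have $A_\nu X=BX\perp X$. Liouville's formula now gives \eqref{jac}. $\Box$

\medskip
Consider the function $F(T)=\frac12\log\det(\Gamma_T|_E)$ on $R$. Let $G$ be its gradient along $V_E$, and put $y=|G|^2$.

\head{Lemma 5.3.} {\it We have $G=NT$, where $N=\sum_a\mu_a^{-1}\varepsilon_a\iota_a$, and $y\geq\tau$. The derivatives along $G$ satisfy
\begin{equation}\label{along}
G(|T|^2)=2k,\qquad G(\Gamma_T)\geq2I_E,\qquad G(y)\leq2y^2 .
\end{equation}
Moreover,
\begin{equation}\label{div}
\dv_RG=(m+1)y+(q-k-2)\tau .
\end{equation}}

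\head{Proof.}
Differentiating $F(T+hu)$ for $u\in V_E$ gives $DF(u)=\langle NT,u\rangle$ and
\begin{equation}\label{hess}
D^2F(u,u)=\langle Nu,u\rangle-\frac12\sum_{a,a'}\frac{\langle(\varepsilon_a\iota_{a'}+\varepsilon_{a'}\iota_a)T,u\rangle^2}{\mu_a\mu_{a'}} .
\end{equation}
Thus $G=NT$, $\langle G,T\rangle=k$, and
$$
y=\tau+\sum_{a\neq a'}\frac{|\iota_a\iota_{a'}T|^2}{\mu_a\mu_{a'}}\geq\tau .
$$
For $v\in E$ we have $\iota_vN=N\iota_v+\iota_{\Gamma_T^{-1}v}$. Since $0\leq N\leq\tau$, it follows that
$$
G(\Gamma_T)(v,v)=2\langle\iota_vT,N\iota_vT\rangle+2|v|^2\geq2|v|^2 ,
$$
and that $G(y)=2D^2F(G,G)\leq2\tau y\leq2y^2$.

Next we take the trace of \eqref{hess} over $V_E$. The trace of $N$ is $q\tau$. The squared norm of $(\varepsilon_a\iota_{a'}+\varepsilon_{a'}\iota_a)T$ is $4\mu_a$ if $a=a'$, and $\mu_a+\mu_{a'}-2|\iota_a\iota_{a'}T|^2$ otherwise. Hence
$$
\dv_{V_E}G=q\tau-2\tau-(k-1)\tau+(y-\tau)=y+(q-k-2)\tau .
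$$
Finally, $Y_\theta T=(Y_\theta-Y_\theta^*)T$ is the velocity of a rotation. By equivariance, the flow of $G$ sends $Y_\theta T$ to $Y_\theta\varphi_h(T)$. The vectors $\varepsilon_\alpha\iota_aT$ span the volume $e^{mF(T)}$. So these directions contribute $mG(F)=my$ to the divergence. $\Box$

\medskip
In the next proof, the term $y$ in \eqref{div} pays for the bending of the slicing sets, and the term $\tau$ pays for the curvature.

\head{Proposition 5.4.} {\it If $\delta\geq b+4$, then $X=(b+1)G$ is admissible and $J\leq e^{-s/3}$.}

\head{Proof.}
Put $c=b+1\geq2$. By \eqref{along}, $X$ is admissible with rate $c$. Since $m\geq b$ and $y\geq\tau$,
$$
\dv_RG\geq cy+(\delta-b-2)\tau\geq cy+2\tau .
$$
Follow $-G$ from $T$ for a time $h\leq ct^2/2$. By \eqref{along}, $\tau$ does not decrease and $1/y$ increases by at most $2h$. So, with $y$ and $\tau$ evaluated at $T$, the exponential factor in \eqref{jac} is at most
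$$
\exp\Big(-\int_0^{ct^2/2}\Big(\frac{cy}{1+2hy}+2\tau\Big)dh\Big)=(1+ct^2y)^{-c/2}e^{-c\tau t^2}.
$$
We have $t^2y\geq t^2\tau\geq s$ and $\|B\|^2\leq s$. The binomial theorem gives
$$
(1+ct^2y)^c\geq1+c^2t^2y+c^2t^4y^2\geq1+t^2(|X|^2+|BX|^2).
$$
Hence $J\leq e^{-c\tau t^2}/\det(I-A_\nu)$. If $b\geq2$, then $c\geq3$ and $s<\frac13$, so \eqref{det1} gives $\log J\leq-\tau t^2/3$. If $b=1$, then $c=2$ and $s<\frac12$, so \eqref{det2} gives $\log J\leq-\tau t^2/2$. $\Box$

\medskip
This covers case (D). In the other cases $T$ has a normal form, and the flow can be solved.

\head{Proposition 5.5.} {\it In cases {\rm(A)} and {\rm(B)} with $m\geq3$, and in case {\rm(C)} with any $m\geq1$, there is an admissible field for which $J\leq e^{-s/8}$.}

\head{Proof.}
Write $e_{ij}=e_i\wedge e_j$.

\medskip\noindent
\emph{Case} (A). Let $T=\sum_{i=1}^rx_ie_{2i-1,2i}$ with $x_i>0$, and put $s_i=t^2/x_i^2$. Take $X=G=\sum2x_i^{-1}e_{2i-1,2i}$, which has rate $2=b$. The map $\psi$ replaces $x_i^2$ by $x_i^2-2t^2$. By \eqref{div}, $\dv_RX=(4m-2)\sum x_i^{-2}$. So the exponential factor in \eqref{jac} equals $\prod(1-2s_i)^{m-1/2}$.

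The normal space is $\wedge^2W$, so $B=0$. By \eqref{blocks}, $D$ is the Kronecker product of the skew-symmetric matrices $\Gamma_T^{-1/2}T\,\Gamma_T^{-1/2}$ and $\nu$ (compare Proposition 4.5 in \cite{CJX23}). Let $\beta_j$ be the coefficients in the normal form of $\nu$, so that $\sum\beta_j^2=t^2$. Then
$$
\det(I-A_\nu)=\prod_{i,j}(1-\beta_j^2/x_i^2)^2\geq\prod_i(1-2s_i).
$$
Since $t^2|X|^2=4\sum s_i$ and $m\geq3$, we obtain
$$
J\leq\prod_i(1-2s_i)^{m-3/2}e^{2s_i}\leq e^{-\sum s_i}\leq e^{-s}.
$$

\medskip\noindent
\emph{Case} (B). Here $\Gamma_T=|T|^2I_E$, $\tau t^2=ps$, $d=mp+1$ and $3\leq b\leq p$. Take $X=bT/|T|^2$, which has rate $b$. The exponential factor is $(1-bs)^{(mp-1)/2}$. Normal vectors have $\nu^{(1)}=0$, so $B=0$. By \eqref{det1},
$$
\log J\leq-(mp-1)\Big(\frac{bs}2+\frac{b^2s^2}4\Big)+\frac{b^2s}2+\frac43ps+4ps^2 .
$$
The coefficient of $s$ is at most $-\frac32(2p-1)+\frac43p<-1$. The coefficient of $s^2$ is at most $-\frac94(3p-1)+4p<0$. Thus $J\leq e^{-s}$.

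\medskip\noindent
\emph{Case} (C). A $3$-vector on $\R^5$ is the Hodge dual of a $2$-vector. So
$$
T=e_0\wedge(x_1e_{12}+x_2e_{34}),\qquad x_1,x_2>0,
$$
and $\Gamma_T$ has the eigenvalues $|T|^2,x_1^2,x_1^2,x_2^2,x_2^2$. Put
$$
s_i=t^2/x_i^2\ \ (i=1,2),\qquad s_0=t^2/|T|^2,\qquad\sigma=s_1+s_2,\qquad\rho=s_1^2+s_2^2 .
$$
Then $s=\max(s_1,s_2)$, $\tau t^2=2\sigma+s_0$, $s_0\leq\sigma/4$ and $s\sigma\leq\frac54\rho$. For $c\geq b$, the field
$$
X=\frac c2\Big(G-\frac T{|T|^2}\Big)=c\,e_0\wedge\Big(\frac{e_{12}}{x_1}+\frac{e_{34}}{x_2}\Big)
$$
is admissible with rate $c$. Here $y=4(x_1^{-2}+x_2^{-2})+9|T|^{-2}$ and $\dv_R(T/|T|^2)=(5m+8)|T|^{-2}$. So \eqref{div} gives
$$
\dv_RX=c(2m+1)(x_1^{-2}+x_2^{-2})+2cm|T|^{-2}.
$$
The exponential factor is therefore $[(1-cs_1)(1-cs_2)]^{m+1/2}(1-2cs_0)^{m/2}$.

For $a\neq0$, the vector $\varepsilon_\alpha\iota_aX$ is a multiple of $v_{a\alpha}$, hence orthogonal to $\nu$. So only $a=0$ contributes to $BX$, and $|BX|^2\leq s_0|X|^2$. The expression under the square root in \eqref{jac} is thus at most $(1+c^2\sigma)(1+s_0)$. Hence
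\begin{equation}\label{caseC}
\log J\leq-\Big(m+\frac12\Big)\Big(c\sigma+\frac{c^2\rho}2\Big)-mcs_0+\frac{c^2\sigma+s_0}2-\log\det(I-A_\nu).
\end{equation}

If $m\geq2$, take $c=3$. By \eqref{det1}, the last term is at most $\frac83\sigma+10\rho+\frac83s_0$. The other terms add up to at most $-3\sigma-\frac{45}4\rho-\frac{11}2s_0$. So $\log J\leq-\sigma/3$.

If $m=1$, take $c=\frac32$. Write $\nu=w\wedge\eta$, where $w$ is a unit vector in $W$. Normality says that $\eta$ does not involve $e_0$ and that $x_1\eta_{12}+x_2\eta_{34}=0$. Thus $\eta_{12}=\kappa/x_1$ and $\eta_{34}=-\kappa/x_2$ for some $\kappa$, and
$$
|B|_2^2=\sum_a\frac{|\varepsilon_a\eta|^2}{\mu_a}=s_0+\sigma-(\eta_{12}^2-\eta_{34}^2)(x_1^{-2}-x_2^{-2})\leq s_0+\sigma .
$$
By \eqref{det2}, the last term of \eqref{caseC} is at most $\sigma+s_0+\frac{25}{16}\rho$. The other terms add up to $-\frac98\sigma-s_0-\frac{27}{16}\rho$. So $\log J\leq-\sigma/8\leq-s/8$. $\Box$

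\section{Proof of Main Theorem}

\head{Proof of Theorems 1.1 and 1.2.}
In case (B) with $m=2$, the Hodge star maps $\Sigma_k$ isometrically onto ${\bf C}(n,2)$ with $n\geq5$. The next stratum is $\{0\}$ on both sides. So this case reduces to case (A) with $m\geq3$.

In every other case, Proposition 5.4 or 5.5 gives a slicing map with $s<1$ and
$$
J\leq e^{-s/8}\leq1-s/9 .
$$
Denote the integrand of \eqref{excess} by $g$. It satisfies $0\leq g\leq1$.

Let $x=T+\nu\in\Omega$. Then $\dist(x,\Sigma_k)=t$ by Proposition 4.1. For any $T'\in\Sigma_{k-1}$ there is a unit vector $v\in E$ with $\iota_vT'=0$. Since $\iota_vT\perp\iota_v\nu$,
$$
|x-T'|^2\geq|\iota_vx|^2\geq|\iota_vT|^2\geq\mu .
$$
Thus $g\leq s$ on $\Omega$. Proposition 3.2 now gives
$$
\M(C)\leq\int_\Omega(1-g/9)\,d\|S\|\leq\M(S)-\frac19\int g\,d\|S\| ,
$$
which is \eqref{excess}. Together with Proposition 2.2, it shows that the cone of Theorem 1.2 is area-minimizing modulo $2$. $\Box$

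\head{Proof of the Main Theorem.}
Suppose that $\Sigma_k$ is not a Pfaffian hypersurface. Let $C_0$ be the part in the unit ball of the cycle given by Proposition 2.2, taken modulo $2$ or with an orientation. If $\partial S=\partial C_0$, then $\M(S)\geq\M(C_0)$ by Theorem 1.1. If equality holds, then \eqref{excess} forces $\spt S\subset\Sigma_k$, and $S=C_0$ by Proposition 3.2. The hypersurfaces are treated in Proposition 7.1 below. $\Box$

\section{Pfaffian hypersurfaces}

Cui, Jiao and Xu showed that these hypersurfaces have non-minimizing set-theoretical tangent cones (Theorem 7.4 in \cite{CJX23}). To complete the classification, we record a direct consequence of classical regularity theory.

\head{Proposition 7.1.} {\it For even $n\geq4$, the cone ${\bf C}(n,n-2)$ is not area-minimizing, either over $\Z$ or modulo $2$.}

\head{Proof.}
Put $L=\binom n2$. The cone is the zero set of the Pfaffian in $\R^L$. Near a matrix of rank $n-4$, choose an invertible principal block $P$ of size $n-4$. Then
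$$
{\rm Pf}\begin{pmatrix}P&H\\-H^{\top}&K\end{pmatrix}={\rm Pf}(P)\,{\rm Pf}(K+H^{\top}P^{-1}H).
$$
So a local diffeomorphism of $\R^L$ carries the cone to ${\bf C}(4,2)\times\R^{L-6}$. The first factor is a quadric cone of signature $(3,3)$ in $\R^6$, singular at its vertex. Hence the singular set of ${\bf C}(n,n-2)$ has dimension at least $L-6$.

By Federer's theorem \cite{Fe70}, the interior singular set of an area-minimizing integral current of codimension one in $\R^L$ has Hausdorff dimension at most $L-8$, and is empty if $L<8$. So the cone is not minimizing over $\Z$. Reducing a better competitor modulo $2$ does not increase its mass. Therefore the cone is not minimizing modulo $2$ either. $\Box$

\end{document}
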